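\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal induced universal graphs for bounded-degree graphs\\ without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alon and Nenadov that, for each fixed
$\Delta\ge2$, a single graph on $O(n^{\Delta/2})$ vertices can contain all
$n$-vertex graphs of maximum degree at most $\Delta$ as induced subgraphs.

The proof is self-contained and needs neither expanders nor a decomposition
theorem. Its ingredients are Euler tours, separators in trees and the rounding
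argument of Beck and Fiala. The universal graph is the intersection graph of an
explicit family of sets, and the embeddings can be computed deterministically
in polynomial time.
\end{abstract}

\section{Introduction}

A graph $\Gamma$ is called \emph{induced universal} for a family $\calH$ if each
member of $\calH$ is isomorphic to an induced subgraph of $\Gamma$. The notion
goes back to Rado \cite{Rado}, and the basic question is to find the least order
$g_v(\calH)$ of such a graph. For the family of all $n$-vertex graphs, work
begun by Moon \cite{Moon} led to the asymptotic answer $(1+o(1))2^{(n-1)/2}$ of
Alon \cite{Alon}. For $n$-vertex trees the answer is $\Theta(n)$, by a result of
Alstrup, Dahlgaard and Knudsen \cite{ADK}.

This note concerns the family $\calH(n,\Delta)$ of $n$-vertex graphs whose
degrees are at most a constant $\Delta\ge2$. (For degrees that grow with $n$,
see \cite{AAHKS,Rotbart}.) Butler \cite{Butler} showed by counting that
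$g_v(\calH(n,\Delta))=\Omega(n^{\Delta/2})$, and matched this bound for even
$\Delta$. For odd $\Delta$, Esperet, Labourel and Ochem \cite{ELO} reached the
exponent $\Delta/2+1/2-1/\Delta$, and Alon and Nenadov \cite{AN} removed the
remaining gap.

\begin{theorem}[\cite{AN}]\label{thm:main}
For each integer $\Delta\ge2$ there is a constant $c_\Delta$ such that, for all
$n\ge1$, some graph $\Gamma$ on at most $c_\Delta n^{\Delta/2}$ vertices is
induced universal for $\calH(n,\Delta)$.
\end{theorem}

The proof in \cite{AN} starts from two results of Alon and Capalbo: a double
cover of the edges by `thin' graphs \cite{AC07}, which rests on the
Gallai--Edmonds theorem, and a lemma on paths in Ramanujan graphs of high girth
\cite{AC08}. It then builds constrained walks in these graphs, and adds two more
kinds of coordinates to destroy unwanted edges.

There is also a route through hypergraphs. By Lemmas \ref{lem:regular} and
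\ref{lem:stars} below, Theorem \ref{thm:main} follows from the existence of a
$\Delta$-uniform hypergraph with $O(n^{\Delta/2})$ edges containing all
$n$-vertex $\Delta$-uniform hypergraphs of maximum degree two. Hetterich,
Parczyk and Person \cite{HPP} constructed one, again using the decomposition
and the expanders of Alon and Capalbo. Its existence is also a special case of
a recent theorem of Chen, Hou and Liu \cite{CHL} on hypergraphs of bounded
density.

We prove Theorem \ref{thm:main} from first principles, using none of these
results. An Eulerian orientation takes the place of the decomposition, repeated
halving takes the place of the expanders, and unwanted edges never arise. As in
\cite{AN}, the graph $\Gamma$ is explicit and the embedding is efficient.

Several ideas are borrowed. Checking an edge by two coordinates with about
$\sqrt n$ values each comes from \cite{AN}, which builds on \cite{AC08}. The
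closest argument known to us is due to Alon, Dodson, Jackson, McCarty, Nenadov
and Southern \cite{ADJMNS}. They cut graphs with unicyclic components into
pieces, and assign coordinates to the pieces by the method of Beck and Fiala
\cite{BF}. They do so at a single scale, which costs a power of $n$. Using
separators at all scales, with neighbours kept at nearby scales, follows Bhatt,
Chung, Leighton and Rosenberg \cite{BCLR}. What we add is the reduction to two
strings per vertex, and the truncation of these strings which makes the costs
of the scales summable. Our comparison with \cite{CHL} is based on its stated
results only, and its proof may share ideas with ours.

Section \ref{sec:overview} explains the idea, and Section \ref{sec:prelim}
proves the elementary facts we need. We define $\Gamma$ in Section
\ref{sec:construction} and show that it is induced universal in Section
\ref{sec:proof}, which ends with a remark on the running time.

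\medskip
\noindent\textbf{Notation.}
Graphs are finite and simple, and a \emph{string} is a finite, possibly empty,
sequence of bits. An edge oriented from its \emph{tail} $u$ to its \emph{head}
$v$ is written $u\to v$. Degrees, distances and components ignore orientations.
The \emph{intersection graph} of a family of sets has these sets as vertices,
two of them being adjacent when they have a common element. Implicit constants
depend only on $\Delta$.

\section{Overview of the proof}\label{sec:overview}

We begin with a construction which is too large by a factor of $n$. Orient a
$\Delta$-regular graph so that it has no sources or sinks. Suppose that each
vertex $v$ carries two strings $a(v)$ and $b(v)$ of $k\approx\frac12\log_2n$
bits, and that the pair $(a(v),b(u))$ identifies the edge $u\to v$. Call this
pair the name of the edge, and represent each vertex by the set of names of its
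edges. Two vertices are then adjacent exactly when their sets meet. The set
representing $v$ is described by $\Delta+2$ strings: $a(v)$, $b(v)$, the
$a$-strings of the out-neighbours and the $b$-strings of the in-neighbours. We
can afford only $\Delta$ of them.

To save two strings, choose for each $v$ an out-neighbour $\sigma(v)$ and an
in-neighbour $\pi(v)$. We try to make $a(\sigma(v))$ nearly equal to $a(v)$,
and $b(\pi(v))$ nearly equal to $b(v)$. The strings are written in $k$ rounds,
one bit each per round. The edges $\{v,\sigma(v)\}$ form a graph with at most
one cycle per component. When $g$ rounds remain, we cut this graph into pieces
of size $O(2^g)$, and give all $a$-strings in a piece the same next bit. We
treat $\pi$ and the $b$-strings likewise. At this point the edges not yet told
apart form groups of size about $4^g$. The pieces are much smaller than that, so
the Beck--Fiala argument lets each new bit split every group almost in half.

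The difficulty is that a vertex near a cut parts from its neighbours early.
Roughly, a vertex has \emph{height} $j$ if this happens with $2j$ rounds to go.
Only an $O(4^{-j})$ fraction of the vertices have height $j$. Their edges are
therefore told apart, up to a bounded ambiguity, when $j$ rounds still remain,
and we can discard the last $j$ bits of their strings. Such a vertex saves $j$
bits on each of $\Delta$ strings, and spends $j$ bits on each of $a(\sigma(v))$
and $b(\pi(v))$. For $\Delta\ge3$ the net saving of $(\Delta-2)j$ bits turns the
sum over all heights into a convergent geometric series. The case $\Delta=2$ is
easy to handle directly.

\section{Preliminaries}\label{sec:prelim}

The four lemmas in this section are standard, and we include their proofs.

\subsection{Regular graphs and intersection graphs}

\begin{lemma}\label{lem:regular}
Let $\Delta\ge2$. Each $H\in\calH(n,\Delta)$ is an induced subgraph of a
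$\Delta$-regular graph $G$ on $2^\Delta n$ vertices. Moreover, $G$ has an
orientation in which every vertex has an in-neighbour and an out-neighbour.
\end{lemma}

\begin{proof}
Take two copies of $H$ and join each vertex of degree less than $\Delta$ to its
twin. Performing this doubling $\Delta$ times gives $G$. If $\Delta$ is odd,
temporarily add a vertex adjacent to all of $G$. All degrees are now even, so we
can orient each component along an Euler tour. In $G$, every in-degree and
out-degree is then at least $\lfloor\Delta/2\rfloor\ge1$.
\end{proof}

\begin{lemma}\label{lem:stars}
Let $G$ be a $\Delta$-regular graph with $\Delta\ge2$, and let $\nu$ be an
injective map defined on $E(G)$. If a family $\calF$ contains the set
$\gamma(v)=\{\nu(e):v\in e\}$ for every vertex $v$, then $\gamma$ is an induced
embedding of $G$ in the intersection graph of $\calF$.
\end{lemma}

\begin{proof}
For $u\ne v$, the sets $\gamma(u)$ and $\gamma(v)$ have one common element if
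$u$ and $v$ are adjacent, and none otherwise. They are distinct because each has
$\Delta\ge2$ elements.
\end{proof}

\subsection{Separators}

\begin{lemma}\label{lem:separator}
Let $F$ be a graph on $N$ vertices with at most one cycle in each component, and
let $L\ge1$. One can delete at most $2N/L$ vertices of $F$ so that all remaining
components have at most $L$ vertices.
\end{lemma}

\begin{proof}
Call a set of vertices large if it has more than $L$ elements. Delete one vertex
of the cycle in each large component that has a cycle. This takes at most $N/L$
deletions, after which all large components are trees. While a large tree
remains, root it and delete a deepest vertex whose subtree is large. The rest of
that subtree falls into components which are not large, and is never touched
again. So there are at most $N/L$ further deletions.
\end{proof}

\subsection{Simultaneous halving}

We use the theorem of Beck and Fiala \cite{BF} in the following form.

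\begin{lemma}\label{lem:halving}
Let a finite set be partitioned in two ways, into \emph{blocks} and into
\emph{cells}. For a cell $C$, let $t(C)$ be the largest size of a block that
meets $C$. Then the blocks can be coloured with $0$ and $1$ so that every cell
$C$ has at most $|C|/2+t(C)$ elements of each colour.
\end{lemma}

\begin{proof}
Give each block $B$ a variable $x_B\in[0,1]$, initially $1/2$. Call $B$
\emph{floating} if $0<x_B<1$, and call a cell $C$ \emph{active} if more than
$t(C)$ of its elements lie in floating blocks.

Suppose that some block is floating. Put weight $1/|B|$ on each element of each
floating block $B$. The total weight is the number of floating blocks, and each
active cell has weight greater than $1$. Hence there are fewer active cells than
floating blocks. We can therefore move the floating variables along a line on
which $\sum_B|B\cap C|\,x_B$ is constant for every active cell $C$. Do so until
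one of them reaches $0$ or $1$, and repeat until no block is floating.

The sum belonging to a cell $C$ equals $|C|/2$ up to the first moment at which
$C$ is not active, and changes by at most $t(C)$ afterwards. At the end it
counts the elements of $C$ of colour $1$.
\end{proof}

\section{The construction}\label{sec:construction}

We first settle the case $\Delta=2$ by the familiar folding of cycles. Let
$\Gamma$ be the intersection graph of the two-element subsets of
$\{1,\dots,4n\}$ whose elements differ by at most $2$. It has at most $8n$
vertices. Number the $4n$ edges of the graph $G$ from Lemma \ref{lem:regular}
cycle by cycle, listing the edges of a cycle $e_1,\dots,e_\ell$ in the order
$e_1,e_\ell,e_2,e_{\ell-1},\dots$. The two numbers at each vertex differ by at
most $2$, so Lemma \ref{lem:stars} embeds $G$ in $\Gamma$ as an induced
subgraph.

From now on $\Delta\ge3$. Let $k$ be the least integer with
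$4^k\ge2^\Delta n$, and put $T=13\Delta4^\Delta$. A \emph{name} is a triple
$(x,y,\tau)$ consisting of two strings and a \emph{tag} $\tau\in\{1,\dots,T\}$.
Two strings are \emph{$j$-close} if they have a common prefix of length at least
$k-2j-2\Delta$. This holds automatically when that number is not positive.

A set of $\Delta$ names is \emph{admissible} if, for some $j\in\{0,\dots,k\}$
and some $p,q\ge1$ with $p+q=\Delta$, it can be listed as
\[
 (x,y_1,\tau_1),\dots,(x,y_p,\tau_p),\qquad
 (x_1,y,\tau'_1),\dots,(x_q,y,\tau'_q),
\]
where
\begin{enumerate}[({A}1)]
\item all the strings have length at most $k-j+\Delta$, and
\item $x_1$ is $j$-close to $x$, and $y_1$ is $j$-close to $y$.
\end{enumerate}
We take $\Gamma$ to be the intersection graph of the admissible sets.

To count these sets, fix $j$. There are at most $\Delta T^\Delta$ choices for
$p$ and the tags. Each of the $\Delta$ strings other than $x_1$ and $y_1$ can be
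chosen in at most $2^{k-j+\Delta+1}$ ways. The string $x_1$ consists of the
first $\max\{0,k-2j-2\Delta\}$ bits of $x$ followed by at most $j+3\Delta$ more
bits. Given $x$, it can thus be chosen in at most $2^{j+3\Delta+1}$ ways, and
the same holds for $y_1$ given $y$. As $\Delta\ge3$ and $4^k=O(n)$,
\[
 |V(\Gamma)|\le\Delta T^\Delta\sum_{j=0}^k
 2^{\Delta(k-j+\Delta+1)}\,2^{2(j+3\Delta+1)}
 =O\Big(2^{\Delta k}\sum_{j\ge0}2^{-(\Delta-2)j}\Big)=O(n^{\Delta/2}).
\]

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $H\in\calH(n,\Delta)$, and let $G$ be the oriented graph given by Lemma
\ref{lem:regular}. Its vertex set $V$ has at most $4^k$ elements, and it is
enough to find an induced copy of $G$ in $\Gamma$.

For each $v\in V$ choose an out-neighbour $\sigma(v)$ and an in-neighbour
$\pi(v)$. Let $F_\sigma$ and $F_\pi$ be the graphs on $V$ formed by the edges
$\{v,\sigma(v)\}$ and $\{v,\pi(v)\}$, respectively. In both graphs, a component
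has no more edges than vertices, and so contains at most one cycle.

We shall assign to each vertex $v$ a \emph{height} $h(v)\in\{0,\dots,k\}$ and
two strings $a(v)$ and $b(v)$ of length $k-h(v)$, so that:
\begin{enumerate}[(H1)]
\item the heights of adjacent vertices of $G$ differ by at most $\Delta$;
\item for every $v$, the string $a(\sigma(v))$ is $h(v)$-close to $a(v)$, and
$b(\pi(v))$ is $h(v)$-close to $b(v)$;
\item for any strings $x$ and $y$, at most $T$ edges $u\to v$ satisfy $a(v)=x$
and $b(u)=y$.
\end{enumerate}

\begin{claim}\label{cl:embedding}
If (H1)--(H3) hold, then $G$ is isomorphic to an induced subgraph of $\Gamma$.
\end{claim}

\begin{proof}
Give each edge $u\to v$ the name $(a(v),b(u),\tau)$. By (H3), the tags can be
chosen so that all these names are distinct. Let $v$ be a vertex with
in-neighbours $u_1=\pi(v),u_2,\dots,u_p$ and out-neighbours
$w_1=\sigma(v),w_2,\dots,w_q$. The names of the edges at $v$ have the form
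required in Section \ref{sec:construction}, with
\[
 j=h(v),\quad x=a(v),\quad y=b(v),\quad y_i=b(u_i),\quad x_i=a(w_i).
\]
Condition (A1) follows from (H1), and (A2) is (H2). So these names form an
admissible set, and Lemma \ref{lem:stars} applies.
\end{proof}

We choose the heights first.

\begin{claim}\label{cl:heights}
There is a function $h\colon V\to\{0,\dots,k\}$ which satisfies (H1) and has the
following properties for every $j\in\{0,\dots,k\}$:
\begin{enumerate}[(i)]
\item at most $6\cdot4^{k-j}$ vertices have height at least $j$;
\item in each of $F_\sigma$ and $F_\pi$, the vertices of height less than $j$
induce a graph whose components have at most $4^j$ vertices.
\end{enumerate}
\end{claim}

\begin{proof}
For $1\le i\le k$, apply Lemma \ref{lem:separator} with $L=4^i$ to $F_\sigma$
and to $F_\pi$, and let $S_i$ be the union of the two deleted sets. Put $S_0=V$.
Then $|S_i|\le4\cdot4^{k-i}$ for all $i$. Define
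\[
 h(v)=\max\{\,i-\Delta\cdot\dist_G(v,z)\;:\;0\le i\le k,\ z\in S_i\,\}.
\]
The triangle inequality gives (H1). Every vertex of $S_j$ has height at least
$j$, which gives (ii) and shows that $h\ge0$. Finally, a vertex of height at
least $j$ lies at some distance $r$ from a vertex of a set $S_i$ with
$i\ge j+\Delta r$. The number of such vertices is at most
\[
 \sum_{r\ge0}\Delta^r\sum_{i\ge j+\Delta r}4\cdot4^{k-i}
 =\frac{16}{3}\,4^{k-j}\sum_{r\ge0}\Big(\frac{\Delta}{4^\Delta}\Big)^r
 \le6\cdot4^{k-j}.\qedhere
\]
\end{proof}

With $h$ fixed, it remains to find the strings.

\begin{claim}\label{cl:strings}
There are strings $a(v)$ and $b(v)$ of length $k-h(v)$, for $v\in V$, which
satisfy (H2) and (H3).
\end{claim}

\begin{proof}
We grow strings $\alpha(v)$ and $\beta(v)$, initially empty, in rounds numbered
$g=k,k-1,\dots,1$. At any moment the edges of $G$ are partitioned into cells:
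two edges $u\to v$ lie in the same cell if they have the same quadruple
\[
 \big(h(v),\,h(u),\,\alpha(v),\,\beta(u)\big).
\]

In round $g$, call a vertex \emph{low} if its height is less than $g/2$. The
\emph{$\sigma$-pieces} are the components of the subgraph of $F_\sigma$ induced
by the low vertices, together with all other vertices as singletons. The
\emph{$\pi$-pieces} are obtained from $F_\pi$ in the same way. By Claim
\ref{cl:heights}(ii) with $j=\lceil g/2\rceil$, every piece has at most
$2^{g+1}$ vertices. The round has two steps.
\begin{enumerate}[1.]
\item For each $\sigma$-piece, form a block from the edges whose heads lie in
it. Apply Lemma \ref{lem:halving} to these blocks and the current cells. Append
the colour of each block to $\alpha(v)$ for all $v$ in the corresponding piece.
\item Do the same with the $\pi$-pieces, the tails and the strings $\beta(v)$,
using the cells as they stand after step 1.
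\end{enumerate}
After the last round, let $a(v)$ and $b(v)$ consist of the first $k-h(v)$ bits
of $\alpha(v)$ and $\beta(v)$.

We verify (H2). By (H1), both $v$ and $\sigma(v)$ are low in every round
$g>2h(v)+2\Delta$, so in these rounds they lie in the same $\sigma$-piece. Hence
$\alpha(v)$ and $\alpha(\sigma(v))$ share their first $k-2h(v)-2\Delta$ bits.
None of these bits is discarded, since $a(v)$ and $a(\sigma(v))$ both have
length at least $k-h(v)-\Delta$. The argument for $b$ is identical.

To verify (H3), fix $x$ and $y$, and let $X$ be the set of edges $u\to v$ with
$a(v)=x$ and $b(u)=y$. We may assume that $X$ is not empty. The lengths of $x$
and $y$ determine the heights $h(v)$ and $h(u)$. Let $m$ be the larger of these
heights; by (H1), both are at least $m-\Delta$. The first $k-m$ rounds write
only bits that belong to $x$ and $y$, so throughout these rounds $X$ is
contained in a single cell. For $m\le g\le k$, let $c_g$ be the size of this
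cell when $g$ rounds remain. Then $|X|\le c_m$. Every edge in the cell has an
endpoint of height $m$, so Claim \ref{cl:heights}(i) gives
$c_k\le6\Delta4^{k-m}$.

Consider a round $g>m$. Every block has at most $\Delta2^{g+1}$ edges. If
$g\le2(m-\Delta)$, then no endpoint of an edge in our cell is low, and the
blocks meeting the cell come from singleton pieces. In both steps, therefore,
these blocks have size at most
\[
 t_g=\begin{cases}
 \Delta2^{g+1}&\text{if }g>2(m-\Delta),\\
 \Delta&\text{otherwise.}
 \end{cases}
\]
The two applications of Lemma \ref{lem:halving} give
\[
 c_{g-1}\le\frac12\Big(\frac{c_g}{2}+t_g\Big)+t_g=\frac{c_g}{4}+\frac32\,t_g .
\]
Iterating this inequality, we obtain
\begin{align*}
 c_m&\le4^{m-k}c_k+6\sum_{g=m+1}^k4^{m-g}\,t_g\\
 &\le6\Delta+6\Delta\sum_{g>m}4^{m-g}
   +12\Delta\,4^m\sum_{g>2(m-\Delta)}2^{-g}
 =8\Delta+12\Delta4^\Delta\le T.\qedhere
\end{align*}
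\end{proof}

Claims \ref{cl:embedding}--\ref{cl:strings} show that $\Gamma$ is induced
universal for $\calH(n,\Delta)$. Together with the count in Section
\ref{sec:construction}, this proves Theorem \ref{thm:main}. \qed

\subsection{The algorithmic aspects of the proof}

For fixed $\Delta$, conditions (A1) and (A2) allow us to list the vertices of
$\Gamma$ in time polynomial in $n$, and adjacency is tested by comparing names.
Given $H$, the graph $G$, its orientation and the heights are found by
elementary graph searches. The strings require $2k=O(\log n)$ applications of
Lemma \ref{lem:halving}, each consisting of $O(n)$ moves. The direction of a
move can be found by Gaussian elimination, as an integer vector whose entries
have polynomially many bits. The move multiplies the common denominator of the
variables by one of these entries, so all numbers keep polynomial length. Thus
an induced copy of $H$ in $\Gamma$ is found deterministically in polynomial
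time.

\end{document}
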